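\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Moments of the Husimi distribution as measures of chaos:\\
sharp bounds for all eigenstates of quantum cat maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which moments of the Husimi distribution distinguish every
eigenstate of a quantum cat map from the eigenstates of an integrable system.
An integrable eigenstate occupies at most of order $\sqrt N$ of the $N$ Planck
cells. For every cat map eigenstate we prove that the inverse second moment is
at least of order $(\ln N)^2$, and that the Wehrl entropy is at least
$\frac12\ln N+(1-o(1))\ln\ln N$. Both bounds are attained. We also obtain nearly
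matching bounds for moments of order $q<1$. The moment of order $q$ separates
the two kinds of eigenstates if and only if $q\le1$.
\end{abstract}

\maketitle

\section{Introduction}

An invariant torus is a thin subset of phase space, whereas a typical chaotic
orbit explores all the accessible region. It is natural to ask whether one
number, computed from one eigenstate, can reveal this difference.

Sugita and Aiba \cite{SA} proposed for this purpose the inverse $W_2$ of the
second moment of the Husimi distribution $\rho$, as a convenient substitute for
Wehrl's entropy $S$ \cite{Wehrl}. They found numerically that $W_2$ follows the
chaoticity of a quartic oscillator. Both quantities belong to the family
\cite{NV,GZ}
\begin{equation}
M_q=\int\rho^q\,d\mu,\qquad W_q=M_q^{1/(1-q)},\qquad
W_1=e^S,\qquad S=-\int\rho\ln\rho\,d\mu ,
\end{equation}
where $\mu$ counts Planck cells. The effective volume $W_q$ is non-increasing in
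$q$. On a two-dimensional phase space with $N$ cells, it is of order $\sqrt N$
for typical regular states and of order $N$ for random states \cite{NV,Z}.

We may require a measure of chaos to exceed the regular value
\begin{enumerate}
\item for typical eigenstates of a chaotic system, or
\item for all of its eigenstates.
\end{enumerate}
Numerical experiments and random-state models concern (1). A criterion that can
be trusted on an individual state must satisfy (2). We settle (2) for the
quantum cat maps, the quantized hyperbolic automorphisms of the torus \cite{HB}.

The closest earlier result is due to Anantharaman and Nonnenmacher \cite{AN1}.
From the entropic uncertainty principle \cite{MU} they obtained
$S\ge\frac12\ln N$ for the Walsh version of the Wehrl entropy of the baker's map.
The same principle bounds the entropy of semiclassical measures \cite{AN2} and
the position-space entropy of cat map eigenstates \cite{Ol}. However,
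$\frac12\ln N$ is exactly the regular value, and in the Walsh model it is
attained. A separation from regular states therefore needs a further idea.

For cat maps, Faure, Nonnenmacher and De Bi\`evre \cite{FNB} used short quantum
periods \cite{BB} to construct scarred eigenstates, and they computed Husimi
moments with $q>1$ for the underlying quasimodes. Kim and Koirala \cite{KK}
found the sharp logarithmic bound for the largest position component of an
eigenstate.

Our results are as follows. We write $L=\ln N$ and assume that $N$ is large.
The positive constants $c,C$ may depend on the classical system and on $q$, but
not on $N$ or on the state.

(I) {\it Every eigenstate of a quantum cat map satisfies}
\begin{align}
W_q&\ge c\,L^{q/(q-1)} &&(q>1),\label{low2}\\
W_1&\ge c\,\sqrt N\,L/(\ln L)^7, &&\label{low1}\\
W_q&\ge c\,\sqrt N\exp\bigl[c\sqrt L/(\ln L)^3\bigr] &&(0<q<1).\label{low0}
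\end{align}

(II) {\it For every cat map there is an infinite sequence of $N$ along which
each of the following holds for some eigenstate:}
\begin{align}
W_q&\le C L^{q/(q-1)} &&(q>1),\label{up2}\\
W_1&\le C\sqrt N\,L, &&\label{up1}\\
W_q&\le \sqrt N\exp\bigl[C\sqrt{L\ln L}\,\bigr] &&(0<q<1).\label{up0}
\end{align}
{\it For these $N$ there is also an orthonormal eigenbasis in which, for every
$0<\epsilon<1$, all but $\epsilon N$ states have $W_2\le C(L/\epsilon)^2$.}

(III) {\it Every eigenstate of a time-independent Hamiltonian on the torus with
nondegenerate critical points has $W_q\le C\sqrt N$ for all $q>0$.}

Thus $W_q/\sqrt N$ diverges for all chaotic eigenstates precisely when $q\le1$.
Along the sequence in (II), the smallest Wehrl entropy of an eigenstate is
\begin{equation}
S_{\min}=\tfrac12\ln N+\ln\ln N+O(\ln\ln\ln N).
\end{equation}

The main step is (\ref{low1}), and the new ingredient is the analyticity of the
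Bargmann function. If $S$ is close to $\frac12\ln N$, the Husimi function is
locally close to a Gaussian. Under continued squeezing, the height of a Gaussian
keeps rising or keeps falling. An eigenstate is stationary, so the values of
$\ln\rho$ must be spread over a long interval. This spread produces the
additional entropy.

Section \ref{husimi} introduces the model and the tools. The bounds (I) are
proved in sections \ref{second} and \ref{entropy}, and (II) in section
\ref{sharp}. Section \ref{summary} is a summary. The appendix contains the proof
of (III) and the construction behind (\ref{up0}).

\section{Husimi distribution function}\label{husimi}

\subsection{Model}

We put $z=x+iy$, $d\mu=dx\,dy/\pi$, $D(z)=\exp(z\hat a^\dagger-\bar z\hat a)$ and
$|z\rangle=D(z)|0\rangle$. After a linear canonical change of coordinates, a
hyperbolic element of $SL(2,\mathbb Z)$ takes the form
\begin{equation}
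A(x+iy)=\pm(e^{\lambda}x+ie^{-\lambda}y),\qquad\lambda>0 .
\end{equation}
It preserves a lattice $\Gamma_0$ whose cell has measure one. The phase space is
$\T=\mathbb C/\Gamma$ with $\Gamma=\sqrt N\,\Gamma_0$, so that $\mu(\T)=N$.
The map $A$ preserves $xy$, and $\Gamma_0$ contains no arbitrarily short
nonzero vectors. Hence
\begin{equation}
|\re\eta\,\im\eta|\ge c\qquad(0\ne\eta\in\Gamma_0).\label{dioph}
\end{equation}

We use the standard quantization (see sections 3 and 4 of \cite{FNB}). States
are tempered distributions with $D(\gamma)\psi=\chi(\gamma)\psi$ for
$\gamma\in\Gamma$. They form a space $\mathcal H$ of dimension $N$, and
$(B\psi)(z)=\langle z|\psi\rangle$ is an isometry from $\mathcal H$ into $L^2$ of
a fundamental cell. The phases $\chi$ are chosen so that the metaplectic operator
$U$, defined by $UD(z)U^{-1}=D(Az)$, acts unitarily on $\mathcal H$. For even $N$
one can take $\chi=1$. The Husimi function of a normalized state is
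$\rho=|B\psi|^2$.

The operator $BU^tB^\dagger$ has the kernel
$K_t(z,z')=\sum_\gamma\bar\chi(\gamma)\langle z|U^tD(\gamma)|z'\rangle$.
The modulus of a term is
\[
(\cosh\lambda t)^{-1/2}
\exp\Bigl[-\frac{x^2}{1+e^{2\lambda t}}-\frac{y^2}{1+e^{-2\lambda t}}\Bigr],
\qquad x+iy=z-A^t(z'+\gamma).
\]
By (\ref{dioph}), an axis-parallel rectangle of area at most $N$ contains at most
$C$ points of $\Gamma$. Summing over rectangles with sides $e^{\lambda|t|}$ and
$1$, we obtain the familiar dispersion estimate
\begin{equation}
|K_t(z,z')|\le Ce^{-\lambda|t|/2},\qquad |t|\le n:=\lfloor L/\lambda\rfloor .
\label{disp}
\end{equation}

\subsection{Analyticity}

The function $F_z(h)=\langle\psi|D(z)e^{h\hat a^\dagger}|0\rangle$ is entire in
$h$, and
\begin{equation}
\rho(z+h)=e^{-|h|^2}|F_z(h)|^2 .\label{local}
\end{equation}
Since $|F_z|^{2q}$ is subharmonic,
\begin{equation}
\rho(z)^q\le C\int_{|h|\le1}\rho(z+h)^q\,d\mu(h).\label{sub}
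\end{equation}
Let $f_j(z)=F_z^{(j)}(0)$. From (\ref{local}) we have
$|\nabla\rho|^2=4\rho|f_1|^2$ and $\Delta\rho=4(|f_1|^2-\rho)$. Integration over
the torus gives Carlen's identity \cite{Carlen},
\begin{equation}
\frac14\int\frac{|\nabla\rho|^2}{\rho}\,d\mu=1.\label{carlen}
\end{equation}

\subsection{Smoothing and squeezing}

For $a+b\ge0$, let $\rho_{a,b}$ be the Wigner function smoothed by a Gaussian with
variances $e^{2a}/4$ in $x$ and $e^{2b}/4$ in $y$. Then $\rho_{0,0}=\rho$, and
$\rho_{t,-t}$ is the Husimi function defined with squeezed coherent states. All
$\rho_{a,b}$ are probability densities on $\T$. We denote their entropy by
$S(a,b)$ and introduce the Fisher informations
\[
I_1=\frac{e^{2a}}4\int\frac{(\partial_x\rho_{a,b})^2}{\rho_{a,b}}\,d\mu,\qquad
I_2=\frac{e^{2b}}4\int\frac{(\partial_y\rho_{a,b})^2}{\rho_{a,b}}\,d\mu .
\]
The heat equation gives de Bruijn's identities, and (\ref{carlen}) applies after
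rescaling the axes. Thus
\begin{equation}
\partial_aS=I_1,\quad\partial_bS=I_2\quad(a+b>0),\qquad
I_1+I_2=1\quad(a+b=0).\label{bruijn}
\end{equation}

Let $Z$ have density $\rho_{a,b}$. Let $Y$ be an independent centered real
Gaussian such that $Z+iY$ has density $\rho_{a,b'}$, where $b'>b$. Then
$(\partial_x\ln\rho_{a,b'})(Z+iY)$ is the conditional expectation of
$(\partial_x\ln\rho_{a,b})(Z)$ given $Z+iY$. This gives the standard monotonicity
\cite{Stam} in the form
\begin{equation}
I_1(a,b)-I_1(a,b')=\frac{e^{2a}}4\,
\E\bigl|(\partial_x\ln\rho_{a,b})(Z)-(\partial_x\ln\rho_{a,b'})(Z+iY)\bigr|^2 .
\label{score}
\end{equation}
So $I_1$ is non-increasing in $b$, and likewise $I_2$ in $a$. In particular
$0\le I_1,I_2\le1$. For $t>0$, both $S(0,0)$ and $S(t,-t)$ then lie between
$S(t,0)-t$ and $S(t,0)$. The case $t<0$ is symmetric, so
\begin{equation}
|S(t,-t)-S(0,0)|\le|t|.\label{lip}
\end{equation}

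Finally, expanding a coherent state in squeezed coherent states gives
\begin{equation}
\sqrt\rho\le g*\sqrt{\rho_{t,-t}},\label{window}
\end{equation}
and conversely. Here $g$ is a Gaussian which can be kept fixed for bounded $t$.
Together with (\ref{sub}), this bounds $\rho^q$ by a Gaussian convolution of
$\rho_{t,-t}^q$, and conversely. Neither (\ref{lip}) nor (\ref{window}) depends on
the direction of squeezing. Hence another fixed shape of the coherent states
changes each $W_q$ by a bounded factor only.

\section{Second moment of the Husimi distribution}\label{second}

In this section and the next, $\psi$ is a normalized eigenstate of $U$.

Take a set $E\subset\T$ of measure $v$ and put $X_t=\one_EBU^t$ for
$0\le t\le n$. For every $t$ we have $\|X_t\psi\|^2=\int_E\rho\,d\mu$. The
operator $\sum_tX_t^\dagger X_t$ has the same norm as the block matrix
$(X_tX_s^\dagger)$. By (\ref{disp}) and the Hilbert--Schmidt bound,
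\[
\|X_tX_s^\dagger\|\le\min\bigl(1,Cve^{-\lambda|t-s|/2}\bigr).
\]
The row sums of these numbers are at most $C\ln(1+v)$. Therefore
\begin{equation}
\int_E\rho\,d\mu\le\frac{C\ln(1+v)}{L}.
\end{equation}
The decreasing rearrangement of $\rho$ is thus at most $C\ln(1+v)/(Lv)$, and for
$q>1$ we find
\begin{equation}
M_q\le\frac C{L^q}\int_0^\infty\Bigl(\frac{\ln(1+v)}v\Bigr)^qdv\le\frac C{L^q}.
\end{equation}
This is (\ref{low2}). In particular $W_2\ge c(\ln N)^2$.

\section{Wehrl entropy and lower moments}\label{entropy}

\subsection{A lower bound with a deficit}

The Wigner function of $\psi$ is invariant under $A$, so
$\rho_{a+\lambda,b-\lambda}(Az)=\rho_{a,b}(z)$. Hence $S$, $I_1$ and $I_2$ are
periodic along each line $a+b=m$. We denote their averages over a period by
$\bar S(m)$, $\bar I_1(m)$ and $\bar I_2(m)$. By (\ref{bruijn}) and
(\ref{score}),
\[
\bar S'=\tfrac12(\bar I_1+\bar I_2),
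\]
where $\bar I_1+\bar I_2$ is non-increasing and equals one at $m=0$. We define
\begin{equation}
d=1-\bar I_1(1)-\bar I_2(1)\in[0,1],\qquad\delta=d+1/L .
\end{equation}
Then $\bar S'\le\frac12$ for all $m>0$, and $\bar S'\le\frac12(1-d)$ for $m\ge1$.

When $a$ and $b$ are $L/2+O(1)$, the smoothing extends over the whole torus and
$\rho_{a,b}\le C/N$. Hence $\bar S(L)\ge L-C$. Integrating from $0$ to $L$ and
using (\ref{lip}), we obtain
\begin{equation}
S\ge\tfrac12L+\tfrac12\delta L-C.\label{first}
\end{equation}
It remains to treat states with small $\delta$.

\subsection{Motion under squeezing}

Let $\psi_t=\exp[t(\hat a^2-\hat a^{\dagger2})/2]\psi$ for $0\le t\le\lambda$.
Until (\ref{anti}), $\rho$, $F_z$ and $f_j$ refer to $\psi_t$. Its Husimi function
is
\[
\rho(t,z)=\rho_{t,-t}(e^tx+ie^{-t}y)=e^{-|z|^2}|F(t,z)|^2,\qquad
\partial_tF=\tfrac12(F''-z^2F),
\]
where primes denote $\partial_z$. It lives on a deformed torus of measure $N$.
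We write $\langle\,\cdot\,\rangle$ for the integral over this torus, averaged over
$0\le t\le\lambda$.

Away from the zeros of $\rho$ we define
\[
u=\ln\rho,\qquad J=-u,\qquad \omega=\partial_zu=F'/F-\bar z,\qquad
\kappa=\partial_z^2u,\qquad s=\re\kappa .
\]
The function $\kappa$ is holomorphic, $\im\kappa=-u_{xy}/2$, and $\Delta u=-4$.
With $w=F'/F$ we have
\[
\partial_tu=\re(\kappa+w^2-z^2),\qquad
\partial_t\kappa=\tfrac12\kappa''+w\kappa'+\kappa^2-1 .
\]
We introduce the velocity $V=-\frac12(w+\bar z)=-\bar z-\frac12\omega$ and the
derivative $D_t=\partial_t+V\partial_z+\bar V\partial_{\bar z}$. Then
\begin{equation}
D_tJ=-s,\qquad
D_t\kappa=\kappa^2-1+\tfrac12(\kappa''+\omega\kappa'),\qquad
{\rm div}\,V=-s.\label{riccati}
\end{equation}

The first and third equations say that $\partial_t\rho+{\rm div}(\rho V)=0$.
The part $-\bar z$ of $V$ is the velocity of the lattice, and the remaining part
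is periodic. Moreover $\rho(\lambda,z)=\rho(0,\pm z)$. Consequently
\begin{equation}
\langle\rho\,D_t\Theta\rangle=0\label{stat}
\end{equation}
for every smooth function $\Theta(J,\kappa)$ that vanishes for large $J$.

\subsection{Local structure of the Husimi function}

We now show that $\kappa''+\omega\kappa'$ is small except on a set of small
probability.

Let $v_1=\partial_x\ln\rho_{0,1}$ and $v_2=\partial_y\ln\rho_{1,0}$, both formed
from $\psi_t$. Let $Y$ be a centered Gaussian of variance $(e^2-1)/4$, and put
\[
\mathbf v=\bigl(v_1(z+iY),\,v_2(z+Y)\bigr),\qquad
\varepsilon^2=\E_Y|\nabla u-\mathbf v|^2 .
\]
By (\ref{score}), $\langle\rho\varepsilon^2\rangle=4d$.

The density $\rho_{0,1}$ is the convolution of the probability density
$\rho_{-1,1}$ with a fixed Gaussian in $x$. Hence $v_1$ is a conditional
expectation of a Gaussian variable, and Jensen's inequality gives
$\int\rho_{0,1}e^{cv_1^2}d\mu\le2$. The same argument applies to $v_2$. Since
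$|\nabla u|=2|\omega|$, we have for any $\Lambda>0$
\[
|\omega|^2\one_{|\omega|>\Lambda}\le
|\nabla u-\mathbf v|^2+|\mathbf v|^2\one_{|\mathbf v|>\Lambda}.
\]
We choose $\Lambda=C_0\sqrt{\ln L}$, with $C_0$ so large that the last term has
expectation at most $C/L$. Then
\begin{equation}
\langle\mathcal E\rangle\le C\delta,\qquad
\mathcal E:=\rho\varepsilon^2+\rho|\omega|^2\one_{|\omega|>\Lambda}.
\end{equation}

A tilde will denote the mean over the disk of radius $r=c_0/\Lambda$ around $z$,
where $c_0$ is a small constant. Cauchy's estimates give, at every point,
\begin{equation}
|f_j|^2\le C\Lambda^{2j}\tilde\rho\qquad(0\le j\le4).\label{cauchy}
\end{equation}
We call $(t,z)$ {\it good} if $\tilde{\mathcal E}\le\Lambda^{-8}\tilde\rho$, and
{\it bad} otherwise. Since
$\langle\tilde{\mathcal E}\rangle=\langle\mathcal E\rangle$,
\begin{equation}
\langle\tilde\rho\,\one_{\rm bad}\rangle\le C\Lambda^8\delta .\label{bad}
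\end{equation}

{\it Good points.} Write $F_z(h)=\sum_j\alpha_jh^j$. On the disk $|h|\le r$,
\[
e^{-|h|^2}|F_z'(h)-\bar hF_z(h)|^2=(\rho|\omega|^2)(z+h)
\le(\Lambda^2\rho+\mathcal E)(z+h).
\]
The mean of $|F_z'|^2$ is therefore at most $C\Lambda^2\tilde\rho$, with $C$
independent of $c_0$. In terms of the coefficients,
\[
\sum_jj|\alpha_j|^2r^{2j}\le Cc_0^2\tilde\rho,\qquad
\tilde\rho\le\sum_j\frac{|\alpha_j|^2r^{2j}}{j+1}.
\]
For small $c_0$ these inequalities imply $|\alpha_0|^2\ge\tilde\rho/2$, and
$|F_z-\alpha_0|\le|\alpha_0|/2$ on $|h|\le r/2$. Cauchy's estimates for
$\ln(F_z/\alpha_0)$ then give
\begin{equation}
|\omega|\le C\Lambda,\qquad|\kappa|\le C_1\Lambda^2 .\label{size}
\end{equation}

On the smaller disk $\rho\ge c\tilde\rho(z)$, so the mean of $\varepsilon^2$ there
is at most $C\Lambda^{-8}$. The density of $Y$ is bounded below on $[-2,2]$.
Hence there is a $y'$, with $|y'-\im z|\le1$, such that the mean of
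$|u_x(x+iy)-v_1(x+iy')|^2$ over that disk is at most $C\Lambda^{-8}$.

The function $u_x$ is harmonic on the disk. Near the center it therefore equals
its convolution with a smooth radial mollifier of radius $r/4$. We put the
derivatives on the mollifier. The function $v_1(x+iy')$ can then be subtracted
from $u_x$, because it does not depend on $y$. The Cauchy--Schwarz inequality
gives $|\nabla^ju_{xy}(z)|\le C\Lambda^{-4}r^{-1-j}$ for $j\le2$. Since $\kappa$
is holomorphic with imaginary part $-u_{xy}/2$, we find
$|\kappa'|\le C\Lambda^{-2}$ and $|\kappa''|\le C\Lambda^{-1}$. By
(\ref{riccati}) and (\ref{size}),
\begin{equation}
D_ts\le s^2-1+C/\Lambda\qquad\text{at good points.}\label{good}
\end{equation}

{\it Arbitrary points.} Differentiation of $\ln F_z$ gives
\begin{gather*}
f_2/f_0=\omega^2+\kappa,\qquad f_3/f_0=\omega^3+3\omega\kappa+\kappa',\\
f_4/f_0=\omega^4+6\omega^2\kappa+3\kappa^2+4\omega\kappa'+\kappa'',
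\end{gather*}
where $\omega=f_1/f_0$ and $\rho=|f_0|^2$. Suppose that $|\kappa|\le C\Lambda^2$.
These three identities and (\ref{cauchy}) show, in turn, that $\rho|\omega|^4$,
$\rho|\omega\kappa'|$ and $\rho|\kappa''|$ are at most $C\Lambda^4\tilde\rho$.
Thus
\begin{equation}
\rho|D_t\kappa|\le C\Lambda^4\tilde\rho\qquad
\text{wherever }|\kappa|\le C\Lambda^2 .\label{crude}
\end{equation}

\subsection{Distribution of the values of the Husimi function}

Fix a real number $j$. We apply (\ref{stat}) to
\[
\Theta=\Phi(J)\,P(s)\,\vartheta(\kappa/\Lambda^2),
\]
where the three smooth factors are chosen as follows.
\begin{enumerate}
\item $1\le\Phi\le3$, $0\le\Phi'\le1$, and $\Phi'=1$ on $[j,j+1]$.
\item $P$ is odd and non-decreasing, $P(s)=s$ for $|s|\le\frac14$, and $P'=0$ for
$|s|\ge\frac12$.
\item $\vartheta$ has compact support and equals one on the disk of radius
$C_1+1$.
\end{enumerate}
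By (\ref{crude}), $\rho|D_t\Theta|\le C\Lambda^4\tilde\rho$ wherever $\rho>0$.
To justify (\ref{stat}), we insert a cutoff between $J=J_0$ and $J=J_0+1$. Its
derivative contributes at most $C\Lambda^2e^{-J_0}$ to the integrand, so we can
let $J_0\to\infty$ by dominated convergence.

At a good point $\vartheta$ is locally equal to one, and (\ref{good}) gives
$D_ts\le-\frac12$ on the support of $P'$. Hence
\[
-D_t\Theta\ge\Phi'(J)\,sP(s)+\tfrac12P'(s)\ge\tfrac1{16}\one_{j\le J\le j+1}.
\]
By (\ref{stat}), the contribution of the good points is cancelled by that of the
bad points, which (\ref{bad}) controls. The bad points themselves have
probability at most $C\Lambda^8\delta$. As a result,
\begin{equation}
\langle\rho\,\one_{j\le J\le j+1}\rangle\le C\Lambda^{12}\delta
\qquad\text{for all }j.\label{anti}
\end{equation}

We now return to the Husimi function of $\psi$ itself. Summing (\ref{anti}) over
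unit intervals shows that the $t$-average of $\mu\{\rho_{t,-t}\ge\tau\}$ is at
most $C\Lambda^{12}\delta/\tau$. For every set $E$ of measure $v$ it follows that
\[
\frac1\lambda\int_0^\lambda\!dt\int_E\sqrt{\rho_{t,-t}}\,d\mu
\le\int_0^\infty\min\Bigl(v,\frac{C\Lambda^{12}\delta}{\sigma^2}\Bigr)d\sigma
\le C(\Lambda^{12}\delta v)^{1/2}.
\]
This also holds for all translates of $E$. By (\ref{window}), the same bound
therefore holds for $\int_E\sqrt\rho\,d\mu$. Taking $E=\{\rho\ge\tau\}$, we obtain
\begin{equation}
\mu\{\rho\ge\tau\}\le\beta/\tau\quad(\tau>0),\qquad\beta=C\delta(\ln L)^6 .
\label{weak}
\end{equation}

\subsection{The additional entropy}

We combine (\ref{weak}) with an interpolation argument. It follows the proofs of
the entropic and logarithmic uncertainty principles \cite{MU,Beckner}.

Let $\varphi=B\psi$, and let $K$ be $BU^nB^\dagger$ multiplied by the phase for
which $K\varphi=\varphi$. Then $\|K\|\le1$ and $K^\dagger\varphi=\varphi$. The
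function
\[
\Xi(\zeta)=\langle\rho^{\bar\zeta}\varphi\,|\,K\rho^\zeta\varphi\rangle
\]
is holomorphic for $\re\zeta>-\frac12$ and bounded on
$0\le\re\zeta\le\frac14$. It satisfies $\Xi(0)=1$, $\Xi'(0)=-2S$, and
$|\Xi|\le1$ on the imaginary axis.

For $j\in\mathbb Z$ let $E_j=\{e^{-j-1}<\rho\le e^{-j}\}$ and
$m_j=\int_{E_j}\rho\,d\mu$. By (\ref{disp}) and (\ref{weak}),
\[
\|\one_{E_j}K\one_{E_l}\|\le C\min\bigl(1,e^{(j+l-j_0)/2}\bigr),\qquad
j_0=L+2\ln(1/\beta).
\]
On the line $\re\zeta=\frac14$ we therefore have
\[
|\Xi|\le Ce^{-j_0/4}\sum_{j,l}e^{-|j+l-j_0|/4}\sqrt{m_jm_l}\le Ce^{-j_0/4}.
\]
The three-lines theorem gives $|\Xi(\sigma)|\le C^{4\sigma}e^{-\sigma j_0}$ for
$0\le\sigma\le\frac14$. Differentiating at $\sigma=0$, we find
\begin{equation}
S\ge\tfrac12L+\ln(1/\beta)-C.\label{secondbound}
\end{equation}

If $\delta\ge2(\ln L)/L$, then (\ref{first}) gives $S\ge\frac12L+\ln L-C$.
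Otherwise $\beta\le C(\ln L)^7/L$, and we use (\ref{secondbound}). In both cases
\begin{equation}
S\ge\tfrac12L+\ln L-7\ln\ln L-C,
\end{equation}
which is (\ref{low1}).

For $q<1$, we regard $J=-\ln\rho$ as a random variable under $\rho\,d\mu$. Its
mean is $S$. By (\ref{weak}), each unit interval has probability at most $e\beta$.
Hence
\[
\E(J-S)_+=\tfrac12\E|J-S|\ge c/\beta-C .
\]
A centered variable $X$ satisfies $\E e^{X_+}\le1+\E e^X\le2\,\E e^X$. We apply
this and Jensen's inequality to $X=(1-q)(J-S)$. Since $M_q=\E e^{(1-q)J}$, we get
\begin{equation}
\ln W_q\ge S+\frac c\beta-C
\ge\frac L2+\frac{\delta L}2+\frac{c}{\delta(\ln L)^6}-C .
\end{equation}
Minimization over $\delta$ gives (\ref{low0}).

\section{Most localized eigenstates}\label{sharp}

\subsection{Short periods}

We recall the short periods of \cite{BB,FNB}. The numbers
$p_k=\sinh k\lambda/\sinh\lambda$ satisfy
$p_{k+1}=|{\rm tr}A|\,p_k-p_{k-1}$, with $p_0=0$ and $p_1=1$. This recursion is
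purely periodic modulo 4, so $4$ divides $p_k$ for infinitely many $k$. For such
$k$ we take
\[
N=p_k/2,\qquad\chi=1,\qquad\text{so that}\quad k\lambda=L+O(1).
\]
The identity $A^{2k}-1=\pm p_kA^k(A-A^{-1})$ shows that $A^{2k}\equiv1$ modulo
$2N$ on $\Gamma_0$.

The translations $T(\eta)=D(\eta/\sqrt N)$, $\eta\in\Gamma_0$, act irreducibly on
$\mathcal H$, where they depend only on $\eta$ modulo $2N\Gamma_0$. They commute
with $U^{2k}$, which is therefore a scalar. In particular $U$ has at most $2k$
eigenspaces.

\subsection{Moments with $q>1$}

We use a trace argument similar to that of \cite{KK}. In a subspace of dimension
$i$, the Husimi functions of an orthonormal basis add up to at least $i/N$ at some
point $z$. This sum is the maximum of $|\langle z|\psi\rangle|^2$ over unit
vectors of the subspace. So the subspace contains a state with $\max\rho\ge i/N$.

In each eigenspace we choose such a state, pass to its orthogonal complement, and
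repeat. In the resulting eigenbasis, at most $\epsilon N/(2k)$ states per
eigenspace have $\max\rho<\epsilon/(2k)$. By (\ref{sub}), all but $\epsilon N$
basis states satisfy $M_q\ge c(\epsilon/L)^q$. This proves (\ref{up2}) and the
last assertion of (II).

\subsection{Wehrl entropy}

Let $\phi$ be the normalized state proportional to
$\sum_\gamma D(\gamma)|0\rangle$. Its Husimi function is at most
$Ce^{-c\,\dist(z,\Gamma)^2}$, so its entropy is bounded. By (\ref{lip}), the
entropy of $U^t\phi$ is at most $\lambda|t|+C$. Consider
\begin{equation}
\frac1{2k}\sum_{t=-k}^{k-1}U^t|\phi\rangle\langle\phi|U^{-t}
=\sum_l\Pi_l|\phi\rangle\langle\phi|\Pi_l ,
\end{equation}
where the $\Pi_l$ are the spectral projectors of $U$. The states $\Pi_l\phi$ are
the scarred eigenstates of \cite{FNB}.

The Wehrl entropy of the left side is at most $\ln2k+\lambda k/2+C$. The right
side is a mixture of eigenstates. By concavity of the entropy, one of them has
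$S\le\frac12L+\ln L+C$, which is (\ref{up1}).

For $q<1$ we need eigenstates whose Husimi function is negligible outside
$N^{1/2+o(1)}$ cells. They are constructed in Appendix \ref{thin}, which
completes the proof of (II).

\section{Summary}\label{summary}

We have found how small each effective volume $W_q$ can be for an eigenstate of a
quantum cat map. The order is exact for $q>1$. For $q=1$ the two bounds on $W_1$
differ by a power of $\ln\ln N$, and for $q<1$ the same is true of the bounds on
$\ln(W_q/\sqrt N)$.

The correspondence between Husimi volume and chaos, observed numerically in
\cite{SA}, thus holds for every eigenstate of this model when $q\le1$. It fails
for every $q>1$, which includes all the moments that are polynomials in the
expansion coefficients. The reason is that these moments can be dominated by a few
cells carrying a fraction $1/\ln N$ of the probability.

The failure was shown for a sparse sequence of $N$ with highly degenerate spectra,
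so it does not contradict the numerical results of \cite{SA}. Section
\ref{second} uses only the dispersion estimate (\ref{disp}). Section
\ref{entropy} uses the linearity of the map, and its extension to nonlinear maps
and to flows remains open.

\appendix

\section{Semiclassical estimates}

\subsection{Integrable case}

Let $H_0$ be a smooth real function on $\mathbb C/\Gamma_0$ with nondegenerate
critical points, and put $H(z)=H_0(z/\sqrt N)$. We use the anti-Wick quantization
$B^\dagger HB$. Let $\psi$ be an eigenstate with energy $E$, and regard
$\varphi(z)=\langle z|\psi\rangle$ as a function on the plane. The eigenvalue
equation and the reproducing formula give
\begin{equation}
(H(z)-E)\varphi(z)=\int_{\mathbb C}\langle z|z'\rangle
\bigl(H(z)-H(z')\bigr)\varphi(z')\,d\mu(z').\label{eig}
\end{equation}
We define $\sigma=|\nabla H|+1/N$ and $Q=1+|H-E|/\sigma$. The second derivatives
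of $H$ are $O(1/N)$. With $\ell=1+|z-z'|$, it follows that
\[
|H(z)-H(z')|\le C\ell^2\sigma(z),\qquad\sigma(z')\le C\ell\sigma(z),\qquad
Q(z)\le C\ell^2Q(z').
\]
Hence (\ref{eig}) implies $Q^{m+1}|\varphi|\le g_m*(Q^m|\varphi|)$, where $g_m$ is
rapidly decreasing and independent of $N$. By induction,
$\int Q^{2m}\rho\,d\mu\le C_m$ for every $m$.

Consider the region at distance between $r$ and $2r$ from the set of critical
points, where $1\le r\le C\sqrt N$. There both $|\nabla H|$ and $\sigma$ are
comparable to $r/N$. By the Morse lemma and compactness, each level curve has
length at most $Cr$ in this region. The coarea formula bounds the measure of the
part where $Q\le R$ by $CRr$. Summing over dyadic $r$ gives
$\mu\{Q\le R\}\le CR\sqrt N$ for $R\ge1$, and so
$\int Q^{-2}d\mu\le C\sqrt N$.

For $q<1$ and $m\ge(1-q)/q$, H\"older's inequality now gives
\[
M_q\le\Bigl(\int Q^{2m}\rho\,d\mu\Bigr)^q\Bigl(\int Q^{-2}d\mu\Bigr)^{1-q}
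\le CN^{(1-q)/2}.
\]
This proves (III) for $q<1$, and hence for all $q$ by monotonicity.

\subsection{Chaotic eigenstates with small support}\label{thin}

We take $N$ and $k$ as in section \ref{sharp}. A quantity is called negligible if
it is smaller than every power of $1/N$.

Choose an odd integer $\nu$ comparable to $\sqrt{L/\ln L}$, and put
\[
t_i=\lfloor2ki/\nu\rfloor\quad(1\le i\le\nu),\qquad R^2=c_1e^{\lambda k/\nu},
\]
with a small constant $c_1$. Note that $R$ exceeds every power of $L$, while
$(CR^2)^\nu\le N^2$. For
$\boldsymbol\eta=(\eta_1,\dots,\eta_\nu)\in\Gamma_0^\nu$ we define
\begin{equation}
\mathcal T(\boldsymbol\eta)=T\Bigl(\sum_iA^{t_i}\eta_i\Bigr),\qquad
G=\sum_{\boldsymbol\eta}e^{-|\boldsymbol\eta|^2/R^2}\,\mathcal T(\boldsymbol\eta).
\end{equation}
The trace of $T(\eta)$ is $N$ for $\eta\in N\Gamma_0$ and zero otherwise. Hence
${\rm tr}\,G\ge N$.

{\it Positivity.} Let $[t]$ be the representative of $t$ modulo $2k$ in $(-k,k]$.
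Since $A^{2k}\equiv1$ modulo $2N$,
\[
\mathcal T(\boldsymbol\eta)\mathcal T(\boldsymbol\eta')
=e^{i\Omega(\boldsymbol\eta,\boldsymbol\eta')}
\mathcal T(\boldsymbol\eta+\boldsymbol\eta'),\qquad
\Omega=\frac1N\sum_{i,j}\im\bigl[(A^{[t_i-t_j]}\eta_i)\,\bar\eta_j'\bigr].
\]
Because $\nu$ is odd, $|[t_i-t_j]|\le k-k/\nu+1$. For fixed $i$ these exponents
are distinct. Summing a geometric series, we see that the real antisymmetric form
$\Omega$ on $\mathbb R^{2\nu}$ has norm at most $Ce^{-\lambda k/\nu}$. For small
$c_1$ this is at most $2/R^2$.

The kernel
$2\boldsymbol\eta'\!\cdot\boldsymbol\eta/R^2+i\Omega(\boldsymbol\eta',\boldsymbol\eta)$
is then positive semidefinite. By the Schur product theorem so is its exponential,
and hence so is
$\exp[-|\boldsymbol\eta-\boldsymbol\eta'|^2/R^2+i\Omega(\boldsymbol\eta',\boldsymbol\eta)]$.
We multiply this kernel by
$\mathcal T(\boldsymbol\eta')^\dagger\mathcal T(\boldsymbol\eta)$ and sum both
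variables over a large box. The result is
\[
\sum_{\boldsymbol\eta,\boldsymbol\eta'}
e^{-|\boldsymbol\eta-\boldsymbol\eta'|^2/R^2}\,
\mathcal T(\boldsymbol\eta-\boldsymbol\eta')\ge0 .
\]
Dividing by the number of points in the box and letting it grow, we obtain
$G\ge0$.

{\it Localization.} Fix $t$ and put $s_i=[t_i+t]$. On $\mathcal H$, the operator
$U^tGU^{-t}$ agrees with the operator $G_t$ obtained from $G$ by replacing $t_i$
with $s_i$. By Poisson summation, the Weyl symbol of $G_t$ is
\[
\sigma_t(z)=\prod_ib(A^{-s_i}z),\qquad
b(z)=R^2\sum_{\gamma\in\Gamma}e^{-R^2|z-\gamma|^2/N}.
\]
Let $\mathcal I$ be the set of $i$ with $|s_i|\le k/2-k/\nu$. It has at least
$\nu/2-C$ elements. We define
\[
E_t=\bigl\{z:\ \dist(A^{-s_i}z,\Gamma)\le2L\sqrt N/R\ \text{ for all }
i\in\mathcal I\bigr\}.
\]
For $i\in\mathcal I$ we have $\|A^{-s_i}\|\le C\sqrt N/R^2$. Thus, if
$z\notin E_t$, the symbol $\sigma_t$ is negligible within distance $L$ of $z$.

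The Husimi function of $G_t$ is $\sum_\gamma\langle z|G_tD(\gamma)|z\rangle$.
Frequencies with $|\boldsymbol\eta|>N$ have negligible total weight in $G_t$, and
the others translate by at most $C\nu N^{3/2}$. So the terms with $|\gamma|>N^2$
have a negligible sum. For each of the remaining $O(N^3)$ terms, the cross Wigner
function of two coherent states gives
\[
|\langle z|G_tD(\gamma)|z\rangle|\le
2\int_{\mathbb C}\sigma_t(z')\,e^{-2|z'-z-\gamma/2|^2}d\mu(z').
\]
Therefore the Husimi function of $G_t$ is negligible outside the four translates
of $E_t$ by half periods.

{\it Volume.} Using a Fej\'er kernel, we bound the indicator function of
$\{\dist(z,\Gamma)\le2L\sqrt N/R\}$ by a non-negative trigonometric polynomial.
It can be chosen with frequencies $|\eta|\le R$ and mean at most $CL^2/R^2$.

A relation $\sum_iA^{s_i}\eta_i=0$ with all $|\eta_i|\le R$ forces all $\eta_i$ to
vanish. Indeed, take the largest $s_i$ with $\eta_i\ne0$. By (\ref{dioph}), the
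real part of this term has modulus at least $ce^{\lambda s_i}/R$. The $s_j$ are at
least $2k/\nu-1$ apart, so the other terms contribute at most
$Ce^{\lambda s_i}/R^3$, and cancellation is impossible.

The mean of the product of the majorants is thus the product of their means, and
\[
\mu(E_t)\le N\,(CL^2/R^2)^{\nu/2-C}
\le\sqrt N\,e^{C(\nu\ln L+L/\nu)}\le\sqrt N\,e^{C\sqrt{L\ln L}}.
\]
Let $E$ be the union of the four translates of all the $E_t$, $0\le t<2k$. It
satisfies the same bound with a larger constant.

The average of $U^tGU^{-t}$ over a period is non-negative, commutes with $U$, and
has trace at least $N$. Its Husimi function is negligible outside $E$.
Diagonalizing it together with $U$, we find an eigenstate for which
$\int_{\T\setminus E}\rho\,d\mu$ is negligible. For this state H\"older's
inequality gives $M_q\le\mu(E)^{1-q}+o(1)$ for every $0<q<1$. This proves
(\ref{up0}).

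\end{document}
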